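\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The matrix Chernoff bound for negatively associated random subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix Chernoff bound controls the extreme eigenvalues of $\sum_e X_eA_e$, where the $X_e$ are independent $0$-$1$ valued random variables and the $A_e$ are positive semidefinite matrices.

For real numbers $A_e$, independence may be replaced by negative association. For matrices, the known extensions need stronger hypotheses that survive conditioning, such as the strong Rayleigh property.

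We show that negative association suffices. For random subsets of fixed size we use an exchange of points, similar to one used by van den Berg and Don, and obtain the exponent of the independent case up to a factor $33/32$ in the leading term. For subsets of random size we obtain the bound up to a universal constant, from a comparison inequality for all convex functions. As an illustration we find the optimal order, $\log n/\log\log n$, of the factor by which a reweighted random spanning tree can exceed its graph in the spectral order.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Let $E$ be a finite set and $X$ a random element of $\{0,1\}^E$. Let $A_e$, $e\in E$, be Hermitian $d\times d$ matrices with $0\preceq A_e\preceq I$. Put $M=\sum_e X_eA_e$, and let $0\le\mu_-\le\mu_+$ be such that
\[
\mu_-I\preceq \E M\preceq\mu_+I .
\]
Write $h(\delta)=(1+\delta)\log(1+\delta)-\delta$. If the $X_e$ are independent, the matrix Chernoff bound (Ahlswede and Winter \cite{AW02}, Tropp \cite{Tr12}) gives
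\begin{equation}\label{indep}
\begin{aligned}
\P\big(\lmax(M)\ge(1+\delta)\mu_+\big)&\le d\,e^{-\mu_+h(\delta)} &&(\delta\ge0),\\
\P\big(\lmin(M)\le(1-\delta)\mu_-\big)&\le d\,e^{-\mu_-\delta^2/2} &&(0\le\delta\le1).
\end{aligned}
\end{equation}

For $d=1$ these bounds hold under weak forms of negative dependence \cite{PS97}, which is why they apply so widely in sampling and in dependent rounding. For $d>1$ that argument breaks down. Harvey and Olver \cite{HO14} proved a matrix Chernoff bound for one particular rounding scheme, and Garbe and Vondr\'ak \cite{GV18} pointed out that no extension to a general notion of negative dependence was known. Kyng and Song \cite{KS18} then treated strongly Rayleigh measures on sets of size $k$, losing a factor $\log k$ in the exponent. Kaufman, Kyng and Sold\`a \cite{KKS22} reduced the loss to a constant and extended the result to $\ell_\infty$-independent measures. Both of these hypotheses constrain all conditional distributions of $X$. Negative association does not, and it is not preserved by conditioning.

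This leaves the question whether negative association itself implies a matrix Chernoff bound. We show that it does.

\smallskip
We first fix some terminology. We identify $X$ with the set $\{e:X_e=1\}$ and write $p_e=\P(X_e=1)$. We say that $X$ has \emph{fixed size} if $|X|$ is almost surely constant. It is \emph{negatively associated} \cite{JP83} if $\Cov(g_1(X),g_2(X))\le0$ whenever $g_1$ and $g_2$ are increasing and depend on disjoint sets of coordinates. Our proofs need only the following weaker conditions.
\begin{itemize}
\item[(W)] $\Cov(X_e,g(X))\le0$ for every $e\in E$ and every increasing function $g$ that does not depend on coordinate $e$.
\item[(C)] For every $S\subset E$,
\[
\E\prod_{e\in S}X_e\le\prod_{e\in S}p_e,\qquad \E\prod_{e\in S}(1-X_e)\le\prod_{e\in S}(1-p_e).
\]
\end{itemize}
Condition (W) is called weak negative regression in \cite{QS22}, and (C) is negative cylinder dependence. Negative association implies (W), and (W) implies (C) by induction on $|S|$.

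Our main result is the following.

\begin{thm}\label{main}
Suppose that $X$ has fixed size and is negatively associated, or just satisfies \textup{(W)}. Let $\ep=1/32$.

\noindent\textup{(a)} For all $\delta\ge0$,
\[
\P\big(\lmax(M)\ge(1+\delta)\mu_+\big)\le d\,\exp\Big(-\frac{\mu_+\,h(\delta)}{1+\ep(1+\delta)}\Big).
\]
For $\delta\le1$ the right-hand side is at most $d\,e^{-\mu_+\delta^2/3}$.

\noindent\textup{(b)} For all $\delta\in[0,1]$,
\[
\P\big(\lmin(M)\le(1-\delta)\mu_-\big)\le d\,\exp\Big(-\frac{\mu_-\,\delta^2}{2(1+\ep)}\Big).
\]
\end{thm}

\begin{rem}
Putting $\ep=0$ in these bounds gives exactly \eqref{indep}. Every strongly Rayleigh measure is the projection of a negatively associated measure of fixed size \cite[Section 4]{BBL09}. Taking $A_e=0$ on the additional coordinates, we see that Theorem \ref{main} holds for all strongly Rayleigh measures.
\end{rem}

The proof resembles an argument of van den Berg and Don \cite{BD22}, who proved an OSSS inequality for uniformly drawn subsets of fixed size. In such a set a point $e$ cannot be resampled on its own. They match it with a partner $f$ and exchange the two, which preserves the distribution. They then bound the effect of the exchange by a term for $e$ plus a term for $f$, and control the second term by showing that the partner is spread over the whole set. Under (W) a partner still exists, but we have no information on its distribution. The new step is to do without this information. We arrange that the partner's term is a first derivative of the trace exponential. Since the exchange preserves the distribution, that term then has the same average as the one for $e$.

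For sets of random size we use different and much heavier tools. They give no explicit constant, but they apply to every convex function. Let $q_e=\min(p_e,1-p_e)$. Let $W$ be a vector with independent coordinates, where $W_e$ is the difference of two independent Poisson variables of mean $q_e$.

\begin{thm}\label{convex}
There is a universal constant $C$ with the following property. If $X$ is negatively associated, or just satisfies \textup{(C)}, then for every convex $\varphi:\R^E\to\R$,
\[
\E\,\varphi(X-p)\le\E\,\varphi(CW).
\]
\end{thm}

\begin{cor}\label{bennett}
Let $X$ and $C$ be as in Theorem \ref{convex}.

\noindent\textup{(a)} Let $B_e$ be Hermitian $d\times d$ matrices with $\|B_e\|\le1$ and $\sum_eq_eB_e^2\preceq vI$, where $v>0$. Then for all $u\ge0$,
\[
\P\Big(\lmax\Big(\sum_e(X_e-p_e)B_e\Big)\ge u\Big)\le d\,\exp\Big(-2v\,h\Big(\frac{u}{2Cv}\Big)\Big).
\]
\textup{(b)} The two probabilities in \eqref{indep} are at most $d\,e^{-2\mu_+h(\delta/2C)}$ and $d\,e^{-2\mu_-h(\delta/2C)}$, respectively.
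\end{cor}

In Section \ref{trees} we apply these results to random spanning trees.

\subsection{Related work}

For uniform sampling without replacement, matrix Chernoff bounds follow from Hoeffding's comparison with sampling with replacement \cite{Ho63}, as Gross and Nesme \cite{GN10} observed. Shao \cite{Sh00} extended that comparison to convex functions of real-valued sums of negatively associated variables. Theorem \ref{convex} is a vector-valued counterpart for $0$-$1$ variables.

Under (W), expectations of supermodular functions are at most their values in the independent case. This gives one-sided Chernoff bounds for submodular functions \cite{QS22,DLLSV}, but it does not apply to the trace exponential (see Section \ref{remarks}). For concentration of Lipschitz functions under stronger hypotheses see \cite{PP14,GV18}, and \cite{AP23} for matrix-valued functions.

The coupling in Section \ref{constr} is a size-bias coupling. Its construction from stochastic domination is the one behind the stochastic covering property of Pemantle and Peres \cite{PP14}. Deriving a differential inequality for a moment generating function from such a coupling is a standard form of Stein's method; see \cite{GG11}, and \cite{MJCFT} for exchangeable pairs of matrices.

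The proof of Theorem \ref{convex} combines the decomposition theorem of Bednorz and Martynek \cite{BM22} with the theorem of Park and Pham \cite{PP24} on selector processes. It also uses a tensorization argument of J.~Liu, in the way van Handel \cite{vH25} used it to show that subgaussian vectors are dominated in the convex order by Gaussian ones. If the $p_e$ are bounded away from $0$ and $1$, a comparison of our kind already follows from van Handel's result. The point of Theorem \ref{convex} is that it holds for arbitrarily small $p_e$.

\subsection{Outline of the paper}

Section \ref{secmain} constructs the exchange and proves Theorem \ref{main}. It is elementary, and ends with two examples that explain the choice of method. Section \ref{secconvex} states the three results that we quote, and then proves Theorem \ref{convex} and Corollary \ref{bennett}. Section \ref{trees} contains the application and some comments on what remains open.

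\section{Proof of the main theorem}\label{secmain}

In this section $X$ satisfies (W) and $|X|=k$ almost surely. We may assume that $k\ge1$. We write $\nu$ for the law of $X$, and $M(x)=\sum_{a\in x}A_a$ for $x\subset E$. Note that $\sum_ap_a=k$.

\subsection{The exchange construction and a preliminary inequality}\label{constr}

We insert into $X$ a point $e$ that is chosen independently of $X$, and remove a suitable partner $f$.

\begin{lem}\label{exchange}
There are random points $e\in E$ and $f\in X$, with $f=e$ whenever $e\in X$, such that the set $Z=(X\setminus\{f\})\cup\{e\}$ has the following properties.

\noindent\textup{(a)} The point $e$ is independent of $X$, and $\P(e=a)=p_a/k$.

\noindent\textup{(b)} The set $Z$ has law $\nu$, and given $Z$ the point $e$ is uniform on $Z$.
\end{lem}

\begin{proof}
Fix $a$ with $0<p_a<1$. By (W), the law of $X$ given $a\notin X$ stochastically dominates the law of $X\setminus\{a\}$ given $a\in X$. By Strassen's theorem \cite{St65} there are random sets $U_a^0\supset U_a^1$ with these two laws. Their sizes are $k$ and $k-1$, so $U_a^0\setminus U_a^1$ consists of a single point.

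Now choose $e$ as in (a), and suppose that $e=a$ and $X=x$. If $a\in x$, put $f=a$. Otherwise draw $f$ from the conditional law of that single point, given $U_a^0=x$.

Given $e=a$ and $a\in X$, we have $Z=X$. Given $e=a$ and $a\notin X$, the set $Z$ is distributed as $U_a^1\cup\{a\}$. In both cases $Z$ has law $\nu$ conditioned to contain $a$. Hence, for $a\in z$ and $p_a>0$,
\[
\P(e=a,\,Z=z)=\frac{p_a}{k}\cdot\frac{\nu(z)}{p_a}=\frac{\nu(z)}{k},
\]
which proves (b).
\end{proof}

When $\nu$ is uniform on the sets of size $k$, such a pair is given by one step of the construction in \cite{BD22}. Take an independent copy $Y$ of $X$ and a uniform matching of the points where $X$ and $Y$ disagree. Let $e$ be uniform in $Y$, and let $f$ be its match (or $e$ itself if $e\in X$).

Next we bound the effect of an exchange by a term for $e$ plus a small term for $f$. For Hermitian matrices $K,A,B$ put
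\[
\langle A,B\rangle_K=\frac{d}{ds}\Big|_{s=0}\tr\big(Ae^{K+sB}\big)=\int_0^1\tr\big(Ae^{rK}Be^{(1-r)K}\big)\,dr .
\]

\begin{lem}\label{matrix}
If $0\preceq A\preceq I$ and $0\preceq B\preceq I$, then, with $\ep=1/32$,
\[
\langle A,A-B\rangle_K\le\tr(Ae^K)+\ep\,\tr(Be^K).
\]
\end{lem}

\begin{proof}
Work in an orthonormal basis in which $K$ is diagonal, with entries $\kappa_i$. For a symmetric array $m=(m_{ij})$ of nonnegative numbers put
\[
[A,B]_m=\sum_{i,j}m_{ij}A_{ij}\overline{B_{ij}} .
\]
This is a positive semidefinite real bilinear form on the Hermitian matrices. With $x=(\kappa_i-\kappa_j)/2$, define
\[
g_{ij}=e^{(\kappa_i+\kappa_j)/2},\qquad \ell_{ij}=g_{ij}\,\frac{\sinh x}{x},\qquad \alpha_{ij}=g_{ij}\cosh x .
\]
These are the geometric, logarithmic and arithmetic means of $e^{\kappa_i}$ and $e^{\kappa_j}$. Let $n=\ell-g$, which is nonnegative. We have
\begin{gather*}
\langle A,B\rangle_K=[A,B]_\ell,\qquad [A,B]_g=\tr\big(e^{K/2}Ae^{K/2}B\big)\ge0,\\
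[A,A]_\alpha=\tr(A^2e^K)\le\tr(Ae^K),
\end{gather*}
and the last inequality also holds for $B$.

We need two entrywise inequalities,
\begin{equation}\label{means}
\ell+2n\le\alpha\qquad\text{and}\qquad n\le\alpha/4 .
\end{equation}
The first is the classical inequality $3\frac{\sinh x}{x}-2\le\cosh x$, which follows by comparing Taylor coefficients. For the second, the Taylor coefficients of $\frac14\cosh x-\frac{\sinh x}{x}+1$ of even order at least $4$ are positive. So this function is at least
\[
\frac14-\frac{x^2}{24}+\frac{x^4}{480}=\frac{(x^2-10)^2+20}{480}>0 .
\]

Since $[4A+B,4A+B]_n\ge0$, we have $-[A,B]_n\le2[A,A]_n+\frac18[B,B]_n$. Therefore
\begin{align*}
\langle A,A-B\rangle_K&=[A,A]_\ell-[A,B]_g-[A,B]_n\\
&\le[A,A]_{\ell+2n}+\tfrac18[B,B]_n\le[A,A]_\alpha+\tfrac1{32}[B,B]_\alpha ,
\end{align*}
where the last step uses \eqref{means}. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

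Let $\Phi(\theta)=\E\tr e^{\theta M}$. Fix a real number $\theta\ne0$, and take $e$, $f$ and $Z$ from Lemma \ref{exchange}. We carry out the exchange gradually, by putting
\[
K_s=\theta\big(M(X)+s(A_e-A_f)\big),\qquad 0\le s\le1 .
\]
Thus $K_0=\theta M(X)$ and $K_1=\theta M(Z)$. Define the nonnegative functions
\[
u(s)=\E\tr\big(A_e\exp K_s\big),\qquad w(s)=\E\tr\big(A_f\exp K_s\big).
\]
By parts (a) and (b) of Lemma \ref{exchange}, respectively,
\begin{equation}\label{ends}
k\,u(0)=\E\tr\big((\E M)\,e^{\theta M}\big),\qquad k\,u(1)=\E\tr\big(Me^{\theta M}\big)=\Phi'(\theta).
\end{equation}
In particular,
\begin{equation}\label{u0}
\mu_-\Phi(\theta)\le k\,u(0)\le\mu_+\Phi(\theta).
\end{equation}
So we have to compare $u(1)$ with $u(0)$. Lemma \ref{matrix} gives
\begin{equation}\label{ode}
\frac{u'(s)}{\theta}=\E\,\langle A_e,A_e-A_f\rangle_{K_s}\le u(s)+\ep\,w(s).
\end{equation}
The partner enters only through $w$, and the following key lemma removes it.

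\begin{lem}\label{balance}
$\int_0^1w(s)\,ds=\int_0^1u(s)\,ds$.
\end{lem}

\begin{proof}
The derivative of $s\mapsto\E\tr e^{K_s}$ is $\theta(u(s)-w(s))$. This function has the same value at $s=0$ and at $s=1$, because $X$ and $Z$ have the same law.
\end{proof}

Let $U$ be the common value of these two integrals, and let $\eta=|\theta|$. Put $y(s)=u(s)$ and $z(s)=w(s)$ if $\theta>0$. Put $y(s)=u(1-s)$ and $z(s)=w(1-s)$ if $\theta<0$. In both cases \eqref{ode} reads $y'\le\eta(y+\ep z)$. Since $z\ge0$, it follows that
\begin{equation}\label{gronwall}
y(s)\le c\,e^{\eta s}\quad\text{for }0\le s\le1,\qquad\text{where }c=y(0)+\ep\eta U .
\end{equation}
Integrating \eqref{gronwall} gives $\eta U\le(e^\eta-1)c$, and hence $\big(1-\ep(e^\eta-1)\big)c\le y(0)$. Using \eqref{gronwall} once more, at $s=1$, we get
\begin{equation}\label{compare}
\big(1-\ep(e^\eta-1)\big)\,y(1)\le e^\eta\,y(0).
\end{equation}
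(If the first factor is negative, \eqref{compare} is trivial.)

\subsubsection{Completion of the proof}

For part (a), let $0<\theta<\log33$, so that $1-\ep(e^\theta-1)>0$. By \eqref{ends}, \eqref{u0} and \eqref{compare},
\[
\frac{\Phi'(\theta)}{\Phi(\theta)}\le\frac{\mu_+e^\theta}{1-\ep(e^\theta-1)} .
\]
Since $\Phi(0)=d$, this integrates to
\[
\Phi(\theta)\le d\,e^{\mu_+\Lambda(\theta)},\qquad\text{where }\Lambda(\theta)=-\frac1\ep\log\big(1-\ep(e^\theta-1)\big).
\]
For $t\ge1$ let $\theta(t)=\log\frac{(1+\ep)t}{1+\ep t}$. This number lies in $[0,\log33)$ and solves $\Lambda'(\theta)=t$. Put $J(t)=t\,\theta(t)-\Lambda(\theta(t))$. As $e^{\theta\lmax(M)}\le\tr e^{\theta M}$, Markov's inequality gives
\[
\P\big(\lmax(M)\ge t\mu_+\big)\le d\,e^{-\mu_+J(t)} .
\]
We have $J'(t)=\theta(t)$, so $J(1)=J'(1)=0$, and for $1\le t\le1+\delta$,
\[
J''(t)=\frac1{t(1+\ep t)}\ge\frac{h''(t-1)}{1+\ep(1+\delta)} .
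\]
Integrating twice yields $J(1+\delta)\ge h(\delta)/(1+\ep(1+\delta))$, as claimed. For $\delta\le1$ we have $h(\delta)\ge\delta^2/(2+2\delta/3)\ge3\delta^2/8$, and $\frac38\cdot\frac{16}{17}>\frac13$. This proves part (a).

For part (b), let $\theta=-\eta<0$. Now \eqref{compare} says that
\[
u(1)\ge\big((1+\ep)e^{-\eta}-\ep\big)\,u(0).
\]
It follows that
\[
\Phi'(-\eta)\ge\mu_-\big((1+\ep)e^{-\eta}-\ep\big)\,\Phi(-\eta).
\]
Indeed, this is a consequence of \eqref{ends} and \eqref{u0} if the expression in brackets is nonnegative, and of $\Phi'\ge0$ otherwise. Integrating over $\eta$,
\[
\log\frac{\Phi(-\eta)}{d}\le\mu_-\Big((1+\ep)(e^{-\eta}-1+\eta)-\eta\Big)\le\mu_-\Big(\frac{(1+\ep)\eta^2}{2}-\eta\Big).
\]
By Markov's inequality, the probability in part (b) is at most $e^{\eta(1-\delta)\mu_-}\Phi(-\eta)$. Taking $\eta=\delta/(1+\ep)$ completes the proof of Theorem \ref{main}. \qed

\subsection{Two remarks on the method}\label{remarks}

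For commuting matrices $\langle A,B\rangle_K\ge0$, so the partner could be ignored. In general it cannot. Take $K=\operatorname{diag}(0,-10)$, and let $A$ and $B$ be the orthogonal projections onto the lines spanned by $(1,\sqrt{399})$ and $(1,-1)$. Then
\[
\langle A,B\rangle_K=\frac1{800}-\frac{(1-e^{-10})\sqrt{399}}{4000}+\frac{399\,e^{-10}}{800}<-0.0037,
\]
while $\tr(Ae^K)<0.0026$. So Lemma \ref{matrix} is false for $\ep=0$. The example also shows that $(s,t)\mapsto\tr e^{K+sA+tB}$ is not supermodular.

Our proof never conditions on more than one coordinate. This matters, because (W) permits strong dependence after further conditioning. Let $E$ consist of $m$ blocks $\{a_j,b_j,c_j,d_j\}$. Under $\nu_1$, choose one point from each of the pairs $\{a_j,b_j\}$ and $\{c_j,d_j\}$, independently and uniformly. Under $\nu_2$, do the same with the pairs $\{b_j,c_j\}$ and $\{d_j,a_j\}$. For given marginals, (W) is a linear condition on the measure, so $(\nu_1+\nu_2)/2$ satisfies (W). It also has fixed size. Given that all $a_j$ are present, each $b_j$ is present with probability $1/4$. Conditioning further on the presence of $b_1$ raises this to $1/2$ for every $j>1$. One coordinate thus has total influence of order $m$, which the hypotheses of \cite{KS18,KKS22} exclude.

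\section{Subsets of random size}\label{secconvex}

\subsection{Ingredients for the proof of Theorem \ref{convex}}

For $0<r\le1/2$, let $\xi$ and $\xi'$ be independent vectors in $\{0,1\}^E$, each with independent coordinates of mean $r$. Let $\gamma_1$ and $\gamma_2$ be Talagrand's chaining functionals \cite{Ta21}. Apart from the statements below, we use only that multiplying the metric by a constant multiplies these functionals by the same constant. The numbers $C_1,C_2,\dots$ are universal constants.

\begin{itemize}
\item[(I1)] \emph{Decomposition} (\cite{BM22}; see \cite[Section 11.12]{Ta21}). Let $T\subset\R^E$ be finite, and put $D=\E\max_{t\in T}|\sum_et_e(\xi_e-r)|$. There are sets $T_1$ and $T_2$ with $T\subset T_1+T_2$ such that each of
\[
\sqrt r\,\gamma_2(T_1,\|\cdot\|_2),\qquad\gamma_1(T_1,\|\cdot\|_\infty),\qquad\E\sup_{t\in T_2}\sum_e|t_e|\,\xi_e
\]
is at most $C_1D$.

\item[(I2)] \emph{Chaining} (\cite[Section 4.5]{Ta21}). Let $(Y_t)_{t\in T}$ be a centred process, and let $\rho_1,\rho_2$ be metrics on $T$ such that, for all $s\ne t$ and $u>0$,
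\[
\P(|Y_s-Y_t|\ge u)\le2\exp\Big(-\min\Big(\frac{u^2}{\rho_2(s,t)^2},\frac{u}{\rho_1(s,t)}\Big)\Big).
\]
Then $\E\max_{s,t\in F}|Y_s-Y_t|\le C_2\big(\gamma_2(T,\rho_2)+\gamma_1(T,\rho_1)\big)$ for every finite $F\subset T$.

\item[(I3)] \emph{Small covers} (\cite{PP24}). Let $T\subset[0,\infty)^E$ be finite, and suppose that $m=\E\max_{t\in T}\langle t,\xi\rangle$ is positive. There is a family $\mathcal G$ of subsets of $E$ with $\sum_{G\in\mathcal G}r^{|G|}\le1/2$ such that every $x\subset E$ with $\max_{t\in T}\sum_{e\in x}t_e\ge C_3m$ contains a member of $\mathcal G$.
\end{itemize}

\subsection{Proof of Theorem \ref{convex}}

We first compare maxima of linear functions, with positive probability.

\begin{lem}\label{maxima}
Suppose that $X$ satisfies \textup{(C)} and that $p_e\le r\le1/2$ for all $e$. Let $T\subset\R^E$ be finite with $0\in T$, and put $S=\E\max_{t\in T}\langle t,\xi-\xi'\rangle$. Then
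\[
\P\Big(\max_{t\in T}\langle t,X-p\rangle\le C_4S\Big)\ge\frac14 .
\]
\end{lem}

\begin{proof}
Put $Y_t=\langle t,X-p\rangle$. If $t\ge0$, write $e^{t_aX_a}=1+(e^{t_a}-1)X_a$. If $t\le0$, write $e^{t_aX_a}=e^{t_a}+(1-e^{t_a})(1-X_a)$. In both cases, expanding the product and using (C) shows that $\E e^{\langle t,X\rangle}$ is at most its value for independent coordinates. For general $t$ we apply the Cauchy--Schwarz inequality to the positive and negative parts of $t$. If $\|t\|_\infty\le1/2$, this gives
\[
\E e^{Y_t}\le\exp\Big(\frac12\sum_ap_a\big(e^{2t_a}-1-2t_a\big)\Big)\le\exp\big(2r\|t\|_2^2\big).
\]
By Markov's inequality, the hypothesis of (I2) therefore holds with the metrics $\rho_2=\sqrt{8r}\,\|\cdot\|_2$ and $\rho_1=4\|\cdot\|_\infty$.

By Jensen's inequality, the symmetry of $\xi-\xi'$ and the assumption $0\in T$, the quantity $D$ in (I1) is at most $2S$. Write each $t\in T$ as $t'+t''$, with $t'\in T_1$ and $t''\in T_2$. By (I1) and (I2),
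\[
\E\max_{s,t\in T}|Y_{s'}-Y_{t'}|\le14\,C_1C_2S .
\]
So with probability at least $3/4$ this maximum is at most $56\,C_1C_2S$.

Let $m=\E\max_{t\in T}\sum_e|t_e''|\,\xi_e$, so that $m\le2C_1S$. If $m=0$, all the $t''$ vanish. Otherwise let $\mathcal G$ be the family in (I3) for the vectors $(|t''_e|)_{e\in E}$. By (C),
\[
\P\Big(\max_{t\in T}\sum_e|t''_e|X_e\ge C_3m\Big)\le\sum_{G\in\mathcal G}\P(G\subset X)\le\sum_{G\in\mathcal G}r^{|G|}\le\frac12 .
\]
Also $\sum_e|t''_e|\,p_e\le r\|t''\|_1\le m$. So with probability at least $1/2$ we have $|Y_{t''}|\le(C_3+1)m$ for all $t\in T$.

Finally, let $0=o'+o''$ be the decomposition of the zero vector. Then $Y_t=(Y_{t'}-Y_{o'})+(Y_{t''}-Y_{o''})$, and the lemma follows with $C_4=56\,C_1C_2+4C_1(C_3+1)$.
\end{proof}

The next lemma is the tensorization argument of \cite{vH25}, in the form we need.

\begin{lem}\label{tensor}
Suppose that $X$ satisfies \textup{(C)} and that $p_e\le r\le1/2$ for all $e$. Then $\E\varphi(X-p)\le\E\varphi\big(C_4(\xi-\xi')\big)$ for every convex $\varphi:\R^E\to\R$.
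\end{lem}

\begin{proof}
Put $U=X-p$ and $V=\xi-\xi'$. Let $u_1,\dots,u_l$ be the values of $U$, and $\pi_1,\dots,\pi_l$ their probabilities. Choose $t_j\in\R^E$ and $c_j\in\R$ such that
\begin{equation}\label{support}
\varphi(y)\ge\langle t_j,y\rangle+c_j\quad\text{for all }y,\text{ with equality at }y=u_j .
\end{equation}
For each $N$ choose nonnegative integers $N_j$ with sum $N$, in such a way that $N_j/N\to\pi_j$. Let $T_N\subset(\R^E)^N$ be the set of sequences $(t_{j_1},\dots,t_{j_N})$ in which each index $j$ occurs exactly $N_j$ times. Fix $t^0\in T_N$.

Let $\mathbf U=(U^1,\dots,U^N)$ and $\mathbf V=(V^1,\dots,V^N)$ consist of independent copies of $U$ and $V$. A concatenation of independent copies of $X$ again satisfies (C), so Lemma \ref{maxima} applies to the set $T_N-t^0$. Since $\E\langle t^0,\mathbf V\rangle=0$, we find that with probability at least $1/4$,
\begin{equation}\label{tens}
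\max_{t\in T_N}\langle t,\mathbf U\rangle-\langle t^0,\mathbf U\rangle\le\E\max_{t\in T_N}\langle t,C_4\mathbf V\rangle\le N\,\E\varphi(C_4V)-\sum_jN_jc_j .
\end{equation}
The second inequality follows from \eqref{support}.

Define $j_i$ by $U^i=u_{j_i}$. By the law of large numbers, with probability tending to $1$ the sequence $(t_{j_1},\dots,t_{j_N})$ can be turned into an element of $T_N$ by changing $o(N)$ entries. Moreover $\langle t^0,\mathbf U\rangle/N\to0$ in probability. So the left-hand side of \eqref{tens} is at least $N\sum_j\pi_j\langle t_j,u_j\rangle-o(N)$ with probability tending to $1$. Dividing by $N$ and letting $N\to\infty$, we get
\[
\E\varphi(U)=\sum_j\pi_j\big(\langle t_j,u_j\rangle+c_j\big)\le\E\varphi(C_4V).\qedhere
\]
\end{proof}

It remains to handle unequal marginals. Let $X$ satisfy (C). Replacing $\varphi$ by the maximum of the finitely many affine functions in \eqref{support}, we may assume that $\varphi$ is Lipschitz. We may also discard the coordinates with $p_e=0$.

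Fix $r\le1/2$ and put $k_e=\lceil p_e/r\rceil$. Let $\beta_e$ be uniform on $\{1,\dots,k_e\}$, independently of each other and of $X$. Split each coordinate by setting
\[
\tilde X_{e,i}=X_e\,\mathbf 1\{\beta_e=i\},\qquad 1\le i\le k_e .
\]
These variables have means $p_e/k_e\le r$, and we claim that they satisfy (C). Consider a set $\tilde S$ containing $s_e$ of the copies of $e$. The product of the $\tilde X_{e,i}$ over $\tilde S$ vanishes if some $s_e>1$, and otherwise the required bound is immediate from (C) for $X$. For the second inequality in (C),
\begin{align*}
\E\prod_{(e,i)\in\tilde S}(1-\tilde X_{e,i})&=\E\prod_e\Big(1-\frac{s_e}{k_e}+\frac{s_e}{k_e}(1-X_e)\Big)\\
&\le\prod_e\Big(1-\frac{s_ep_e}{k_e}\Big)\le\prod_e\Big(1-\frac{p_e}{k_e}\Big)^{s_e}.
\end{align*}
Apply Lemma \ref{tensor} to $\tilde X$, and to $\varphi$ composed with summation over $i$. This gives $\E\varphi(X-p)\le\E\varphi(C_4(B-B'))$, where the $B_e$ and $B'_e$ are independent binomial variables with parameters $k_e$ and $r$. As $r\to0$, they converge in distribution to Poisson variables $\Pi_e,\Pi_e'$ of mean $p_e$, with bounded second moments. Hence
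\begin{equation}\label{poisson}
\E\varphi(X-p)\le\E\varphi\big(C_4(\Pi-\Pi')\big).
\end{equation}

Finally, let $E_1=\{e:p_e\le1/2\}$ and $E_2=E\setminus E_1$. Write $X-p=U_1+U_2$ and $W=W_1+W_2$, where $U_j$ and $W_j$ are supported on $E_j$. Both $X$ restricted to $E_1$ and $1-X$ restricted to $E_2$ satisfy (C) and have marginals $q_e$. By \eqref{poisson}, the symmetry of $W$ and Jensen's inequality,
\[
\E\varphi(2U_j)\le\E\varphi(2C_4W_j)\le\E\varphi(2C_4W),\qquad j=1,2 .
\]
Since $\varphi(U_1+U_2)\le\frac12\varphi(2U_1)+\frac12\varphi(2U_2)$, Theorem \ref{convex} follows with $C=2C_4$. \qed

\subsection{Proof of Corollary \ref{bennett}}

For independent Hermitian random matrices $Y_e$ we have, by \cite[Lemma 3.4]{Tr12},
\[
\E\tr\exp\Big(\sum_eY_e\Big)\le\tr\exp\Big(\sum_e\log\E\exp Y_e\Big).
\]
For $s\ge0$,
\[
\log\E\exp(sW_eB_e)=2q_e\big(\cosh(sB_e)-I\big)\preceq2q_e(e^s-1-s)B_e^2 .
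\]
Apply Theorem \ref{convex} to the convex function $x\mapsto\tr\exp\big(\frac sC\sum_ex_eB_e\big)$. By Markov's inequality, the probability in part (a) is then at most
\[
d\,\exp\big(-su/C+2v(e^s-1-s)\big).
\]
The choice $s=\log(1+u/(2Cv))$ proves part (a).

For the upper tail in part (b) we may assume $\mu_+>0$. Take $B_e=A_e$, $v=\mu_+$ and $u=\delta\mu_+$. For the lower tail we may assume $\mu_->0$. Put $\tilde A_e=\mu_-(\E M)^{-1/2}A_e(\E M)^{-1/2}$. Then $0\preceq\tilde A_e\preceq I$ and $\sum_ep_e\tilde A_e=\mu_-I$. If $\sum_eX_e\tilde A_e\succ(1-\delta)\mu_-I$, then $M\succ(1-\delta)\E M\succeq(1-\delta)\mu_-I$. So it suffices to apply part (a) with $B_e=-\tilde A_e$, $v=\mu_-$ and $u=\delta\mu_-$. \qed

\section{Spectral approximation by random spanning trees}\label{trees}

Let $G$ be a connected graph without loops, with $n\ge3$ vertices, edge set $E$ and positive weights $w_e$. For an edge $e=\{x,y\}$ put $b_e=\mathbf 1_x-\mathbf 1_y$. The Laplacian of $G$ is $L_G=\sum_ew_eb_eb_e^{\mathsf T}$. Choose a spanning tree $\tau$ with probability proportional to $\prod_{e\in\tau}w_e$, put $p_e=\P(e\in\tau)$, and define
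\[
L_\tau=\sum_{e\in\tau}\frac{w_e}{p_e}\,b_eb_e^{\mathsf T},
\]
so that $\E L_\tau=L_G$.

\begin{thm}\label{treethm}
\textup{(a)} Let $\tau_1,\dots,\tau_t$ be independent copies of $\tau$, and let $0\le\delta\le1$. With probability at least $1-2n\,e^{-\delta^2t/3}$,
\[
(1-\delta)L_G\preceq\frac1t\sum_{j=1}^tL_{\tau_j}\preceq(1+\delta)L_G .
\]
\textup{(b)} There is a universal constant $C'$ such that, with probability at least $1-1/n$,
\[
L_\tau\preceq C'\,\frac{\log n}{\log\log n}\,L_G .
\]
\end{thm}

\begin{rem}
That $O(\delta^{-2}\log n)$ trees suffice in part \textup{(a)} was proved in \cite{KKS22}, so only the constant is new there. Kyng and Song \cite{KS18} proved part \textup{(b)} with $\log n$ in place of $\log n/\log\log n$, and showed that a factor of order $\log n/\log\log n$ is necessary for some graphs. Part \textup{(b)} closes that gap.
\end{rem}

\subsection{Proof of Theorem \ref{treethm}}

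We use two classical facts; see \cite[Chapter 4]{LP16}. The tree $\tau$ is negatively associated, by a theorem of Feder and Mihail. And $p_e=w_e\,b_e^{\mathsf T}L_G^{-1}b_e$, by Kirchhoff's formula. Here and below, matrices act on the orthogonal complement of the constants, which has dimension $d=n-1$.

Put
\[
A_e=\frac{w_e}{p_e}\,L_G^{-1/2}b_eb_e^{\mathsf T}L_G^{-1/2}.
\]
By Kirchhoff's formula each $A_e$ is an orthogonal projection of rank one, and clearly $\sum_ep_eA_e=I$.

The disjoint union of $\tau_1,\dots,\tau_t$ is a subset of $E\times\{1,\dots,t\}$ of fixed size $t(n-1)$. It is negatively associated, because this property is preserved under independent unions \cite{JP83}. Part (a) now follows from Theorem \ref{main} with $\mu_-=\mu_+=t$.

For part (b), apply Corollary \ref{bennett}(a) with $B_e=A_e$ and $v=1$. For every $y\ge0$ this shows that $L_\tau\preceq(1+2Cy)L_G$ with probability at least $1-n\,e^{-2h(y)}$. Choose $y$ with $h(y)=\log n$. Then $y=O(\log n/\log\log n)$, which proves part (b). \qed

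\subsection{Further comments}

The exchange argument uses the fixed size in two places: the partner is a single point, and $Z$ has the same law as $X$. We do not know whether constants like those of Theorem \ref{main} hold for negatively associated sets of random size. Nor do we know whether Theorem \ref{main} is true with $\ep=0$. The first example in Section \ref{remarks} shows only that Lemma \ref{matrix} cannot give this.

\end{document}
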